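# Rational Painlevé Functions and Orthogonality: the Flaschka–Newell/Bertola–Bothner Correspondence in Every Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Sheng found an elementary transformation between two Riemann–Hilbert problems for the rational Painlevé-II functions: the isomonodromy problem of Flaschka and Newell and the orthogonal polynomial problem of Bertola and Bothner. We extend this correspondence to $r\times r$ problems, to every pair of $r$-core partitions, and to arbitrary values of the times. The orthogonal polynomials are replaced by a Cauchy matrix chain, whose partition function we factor into $r$ universal characters. This decides exactly when each problem is solvable. It follows that the squares of the generalized Umemura polynomials of Painlevé-V are Hankel determinants of a semiclassical weight, and that the cubes of the generalized Okamoto polynomials of Painlevé-IV are partition functions of a Cauchy two-matrix model. For Painlevé-II and its hierarchy we obtain a transformation without denominators.

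## 1 Introduction

Rational solutions of the Painlevé equations describe patterns in several physical models. Clarkson [10] relates their poles to equilibria of point vortices, and Buckingham and Miller [7] use them to locate kinks in the semiclassical sine-Gordon equation. Their behavior at large degree has been studied through two kinds of Riemann–Hilbert problems. The first kind comes from isomonodromy theory [8, 9, 11]. The second was introduced by Bertola and Bothner [3], who showed that the squares of the Yablonskii–Vorob'ev polynomials are Hankel determinants of an elementary weight. Miller and Sheng [22, Theorem 2.5] proved that for Painlevé-II the Flaschka–Newell problem can be transformed explicitly into the Bertola–Bothner problem.

The Hankel identity extends to all staircase Schur functions, and so to the Painlevé-II hierarchy [1]. Ling, Lu and Zhang [19] solved the Flaschka–Newell problem by Darboux transformations. Orthogonal polynomials also represent the generalized Hermite solutions of Painlevé-IV [6] and the Laguerre-type solutions of Painlevé-V [2]. We know of no representation by moments of elementary weights for the other two families of these equations, the generalized Okamoto polynomials and the two-index Umemura polynomials.

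In this paper we prove one correspondence that contains the theorem of [22] and covers both of these families. For each $r\ge2$ we transform a problem of Flaschka–Newell type into the problem of a chain of $r-1$ matrices with Cauchy interaction. The partition function of the chain is
$$Z=C\,S_0S_1\cdots S_{r-1},$$
where $C\ne0$ is a constant and the $S_\chi$ are universal characters of $r$-cores. A second explicit transformation leads to a chain whose partition function is a constant multiple of $S_0^{\,r}$.

### 1.1 Basic properties of the special polynomials

Let $f(\lambda)=\sum_{t\ge0}h_t\lambda^t$ and $g(\lambda)=\sum_{t\ge0}\tilde h_t\lambda^{-t}$ converge near $0$ and $\infty$ respectively, with $h_0=\tilde h_0=1$. Set $h_t=\tilde h_t=0$ for $t<0$. We write $[\,\cdot\,]_t$ for the coefficient of $\lambda^t$. Expressions containing $f$ are expanded at $0$, and those containing $g$ at $\infty$.

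For partitions $\kappa$ and $\tilde\kappa$ with $p$ and $q$ parts, Koike's *universal character* [18] is
$$S_{\kappa,\tilde\kappa}:=\det\begin{bmatrix}\tilde h_{\tilde\kappa_{q+1-i}+i-j}& (i\le q)\\ h_{\kappa_{i-q}-i+j}&(i>q)\end{bmatrix}_{i,j=1}^{p+q}.\tag{1.1}$$
Zero parts do not change it, and $S_{\kappa,\emptyset}$ is the Schur function $s_\kappa$.

We use (1.1) as the determinant of a linear system. Let $J=[t_0,t_1)$ be an interval of integers, and let $\mathcal A,\mathcal B\subset\mathbb Z$ satisfy
$$[t_1,\infty)\subset\mathcal A\subset[t_0,\infty),\qquad(-\infty,t_0)\subset\mathcal B\subset(-\infty,t_1).$$
For a Laurent polynomial $a$ with exponents in $J$, consider the equations
$$[fa]_t=0\quad(t\in J\setminus\mathcal A),\qquad[ga]_t=0\quad(t\in J\setminus\mathcal B).\tag{1.2}$$
The number of unknowns minus the number of equations is the *index* $|\mathcal A\cap\mathcal B|-|\mathbb Z\setminus(\mathcal A\cup\mathcal B)|$.

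Let $\kappa$ have the parts $|\mathcal A\cap(-\infty,t)|$ for $t\in J\setminus\mathcal A$. Let $\tilde\kappa$ have the parts $|\mathcal B\cap(t,\infty)|$ for $t\in J\setminus\mathcal B$. If the index is zero, the matrix of (1.2) is that of (1.1) with rows and columns permuted, so its determinant is $\pm S_{\kappa,\tilde\kappa}$.

The partition $\kappa$ is an *$r$-core* if $\mathcal A+r\subset\mathcal A$, and $\tilde\kappa$ is one if $\mathcal B-r\subset\mathcal B$. The $2$-cores are the staircases $\delta_a=(a,a-1,\dots,1)$. Every partition is an $r$-core for all large $r$.

Up to constant factors and rescaling of $x$, the special polynomials that generate rational Painlevé functions include the following.

- **Painlevé-II and its hierarchy** [1, 15]: $s_{\delta_a}$, with $\log f$ an odd polynomial.
- **Painlevé-III** [14]: $s_{\delta_a}$, with $f=(1+\lambda)^\sigma\mathrm e^{x\lambda}$.
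- **Painlevé-IV** [23]: the generalized Okamoto polynomials $s_\kappa$, with $\kappa$ a $3$-core and $f=\mathrm e^{x\lambda+\lambda^2}$.
- **Painlevé-V** [21, Theorem 1.2]: the generalized Umemura polynomials $S_{\delta_a,\delta_b}$, with
$$f=(1-\lambda)^{-\sigma}\mathrm e^{-x\lambda/(1-\lambda)},\qquad g=(1-\lambda^{-1})^{-\sigma}\mathrm e^{x/(\lambda-1)}.\tag{1.3}$$
These give all solutions in cases (III) and (IV) of the classification in [17].

### 1.2 Outline of the paper

Section 2 formulates the two Riemann–Hilbert problems and relates them in Theorems 2.3 and 2.4. Section 3 specializes these theorems to the Painlevé equations.

Throughout, $r\ge2$, $\omega=\mathrm e^{2\pi\mathrm i/r}$, and congruences are modulo $r$. For $\mathbf m\in\mathbb Z^r$ we put $\lambda^{\mathbf m}=\operatorname{diag}(\lambda^{m_1},\dots,\lambda^{m_r})$. The matrix units are $\mathbf E_{ij}$, the Vandermonde product is $\Delta$, and $\sigma_1,\sigma_3$ are Pauli matrices.

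## 2 Riemann–Hilbert problem representations in rank $r$

### 2.1 Flaschka–Newell representation

A *datum* consists of vectors $\mathbf m,\mathbf n\in\mathbb Z^r$ with equal sums, together with two orderings $\mathbf k,\mathbf l$ of $\{0,\dots,r-1\}$. Put
$$u_i=\omega^{-k_i},\qquad v_i=\omega^{-l_i},\qquad f_j(\lambda)=f(\omega^{-j}\lambda),\qquad g_j(\lambda)=g(\omega^{-j}\lambda),$$
and define $r\times r$ matrices $\mathbf F,\mathbf G$ by
$$F_{ji}:=u_i^{r-j}f_j,\qquad G_{ji}:=v_i^{r-j}g_j .$$
Fix $\rho\in(0,1)$ such that $f$ is analytic and nonzero for $|\lambda|\le\rho$, and $g$ is analytic and nonzero for $|\lambda|\ge1/\rho$.

**Riemann–Hilbert Problem 2.1** (Flaschka–Newell type). *Find an $r\times r$ matrix function $\mathbf M(\lambda)$ such that:*

- ***Analyticity.*** *$\mathbf M$ is analytic off the circles $|\lambda|=\rho^{\pm1}$. It has continuous boundary values $\mathbf M_-$ from the annulus between them and $\mathbf M_+$ from the other side.*
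- ***Jump condition.*** *$\mathbf M_+=\mathbf M_-\mathbf F\lambda^{-\mathbf m}$ for $|\lambda|=\rho$, and $\mathbf M_+=\mathbf M_-\mathbf G\lambda^{-\mathbf n}$ for $|\lambda|=1/\rho$.*
- ***Normalization.*** *$\mathbf M\to\mathbb I$ as $\lambda\to\infty$.*

By the jump conditions, the restriction of $\mathbf M$ to the annulus continues to a Laurent polynomial $\mathbf K$. The problem is thus equivalent to finding a matrix Laurent polynomial with
$$\mathbf K\mathbf F\lambda^{-\mathbf m}=\mathcal O(1)\quad(\lambda\to0),\qquad\mathbf K\mathbf G\lambda^{-\mathbf n}\to\mathbb I\quad(\lambda\to\infty).\tag{2.1}$$

Suppose that $g=1$, $\mathbf n=\mathbf 0$ and $\log f$ is a polynomial. For $\boldsymbol\Psi=\mathbf K\mathbf F$, Liouville's theorem shows that $\lambda\boldsymbol\Psi'\boldsymbol\Psi^{-1}$ is a polynomial. This linear system has exponents $m_i$ at the origin and no Stokes phenomenon at infinity. For $r=2$ it is the situation studied in [11].

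For each residue $\chi$ define
$$\mathcal A_\chi:=\bigcup_i\{t\ge m_i:\ t\equiv k_i+\chi\},\qquad\mathcal B_\chi:=\bigcup_i\{t<n_i:\ t\equiv l_i+\chi\}.$$
These sets determine $r$-cores $\kappa_\chi,\tilde\kappa_\chi$, and we write $S_\chi:=S_{\kappa_\chi,\tilde\kappa_\chi}$.

Let $\alpha_i,\beta_i\in\{0,\dots,r-1\}$ be given by $\alpha_i\equiv k_i-m_i$ and $\beta_i\equiv l_i-n_i$. We call the datum *balanced* if $\boldsymbol\alpha$ is a permutation of $\boldsymbol\beta$, and *pure* if $\boldsymbol\alpha=\boldsymbol\beta=\mathbf 0$. For a pure datum, $\mathcal A_\chi=\mathcal A_0+\chi$ and $\mathcal B_\chi=\mathcal B_0+\chi$ when $0\le\chi<r$, so all $S_\chi$ coincide.

Every pair of $r$-cores comes from a pure datum. To see this, translate $\mathcal B$ so that the index is zero. Then let $m_i$ be the least element of $\mathcal A$ in the class $k_i$, and $n_i$ the least integer in the class $l_i$ that is not in $\mathcal B$.

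### 2.2 Cauchy chain representation

Permuting the pairs $(m_i,k_i)$ leaves $\mathbf K$ unchanged, and permuting the pairs $(n_i,l_i)$ permutes its rows. When forming a chain we therefore assume
$$m_1\le\dots\le m_r,\qquad n_1\ge\dots\ge n_r.\tag{2.2}$$
Then $\mathbf d:=\mathbf n-\mathbf m$ is nonincreasing with sum zero, and $N_i:=d_1+\dots+d_i\ge0$.

List the pairs $(s,i)$ with $1\le i<s\le r$ in the order
$$(r,1),\dots,(r,r-1),\ (r-1,1),\dots,(r-1,r-2),\ \dots,\ (2,1).\tag{2.3}$$
To each pair attach two circles centered at $0$. The inner circles $\Gamma_{s,i}$ lie in $|\lambda|\le\rho$, run counterclockwise, and have radii strictly decreasing along the list. The outer circles $\tilde\Gamma_{s,i}$ lie in $|\lambda|\ge1/\rho$, run clockwise, and have radii strictly increasing along the list. On $\Sigma_i:=\bigcup_s(\Gamma_{s,i}\cup\tilde\Gamma_{s,i})$ define
$$w_i:=\lambda^{m_i-m_{i+1}}\begin{cases}u_s\,f_i/f_{i+1}&\text{on }\Gamma_{s,i},\\ v_s\,g_i/g_{i+1}&\text{on }\tilde\Gamma_{s,i},\end{cases}\qquad\mathrm d\nu_i:=\frac{w_i\,\mathrm d\lambda}{2\pi\mathrm i}.$$

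**Riemann–Hilbert Problem 2.2** (Cauchy chain). *Find an $r\times r$ matrix function $\mathbf Y(\lambda)$ such that:*

- ***Analyticity.*** *$\mathbf Y$ is analytic off $\Sigma_1\cup\dots\cup\Sigma_{r-1}$. It has continuous boundary values $\mathbf Y_+$ from the left and $\mathbf Y_-$ from the right.*
- ***Jump condition.*** *$\mathbf Y_+=\mathbf Y_-(\mathbb I+w_i\mathbf E_{i,i+1})$ on $\Sigma_i$.*
- ***Normalization.*** *$\mathbf Y\lambda^{-\mathbf d}\to\mathbb I$ as $\lambda\to\infty$.*

Its partition function is the following integral over $\mathbf x^{(i)}\in\Sigma_i^{N_i}$:
$$Z:=\frac1{\prod_iN_i!}\int\frac{\prod_{i=1}^{r-1}\Delta(\mathbf x^{(i)})^2}{\prod_{i=1}^{r-2}\prod_{a,b}\big(x^{(i)}_a-x^{(i+1)}_b\big)}\prod_{i,a}\mathrm d\nu_i\big(x_a^{(i)}\big).\tag{2.4}$$
The *reduced* problem and its partition function $Z^\circ$ are obtained by omitting the outer circles.

For $r=2$ this is the Fokas–Its–Kitaev problem [12], and $Z$ is the Hankel determinant of $\nu_1$. For equal sizes $N_i$, problems of this form characterize the biorthogonal polynomials of the Cauchy two-matrix model [5] and the Cauchy chain [4]. Integrals of the form (2.4) are also known as conformal matrix models [16].

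### 2.3 Explicit relation between the representations

**Theorem 2.3.** *Let $f,g$ be arbitrary and let the datum satisfy (2.2).*

*(a) Problems 2.1 and 2.2 are each solvable if and only if $Z\neq0$. Their solutions are then unique and are related by (2.6) below.*

*(b) If the datum is not balanced, then $Z=0$. If it is balanced, then*
$$Z=C\prod_{\chi=0}^{r-1}S_\chi,\qquad|C|=\prod_{i<s}\frac{|v_i-v_s|^{n_i}}{|u_i-u_s|^{m_i}},\tag{2.5}$$
*where $C$ depends only on the datum.*

*(c) If the datum is balanced and every $\tilde\kappa_\chi$ is empty, then $Z^\circ=C^\circ\prod_\chi s_{\kappa_\chi}$, where $C^\circ\neq0$ depends only on the datum. The reduced problem is solvable if and only if $Z^\circ\ne0$.*

The first step below extends the triangular factorization used in [22] for $r=2$. The second treats (2.1) as a Hermite–Padé problem, as is done for Schlesinger transformations in [20].

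*Proof.* **Step 1: the transformation.** Newton interpolation with nodes $u_r,\dots,u_1$ gives
$$u^{r-j}=\sum_{i\ge j}U_{ji}\prod_{s>i}(u-u_s),$$
where $U_{ji}$ is the sum of all monomials of degree $i-j$ in $u_i,\dots,u_r$. Hence $[u_i^{r-j}]_{j,i}=\mathbf U\mathbf L$, with $\mathbf U$ upper unitriangular and $L_{ii'}=\prod_{s>i}(u_{i'}-u_s)$. The matrix $\mathbf L$ is lower triangular and invertible.

Moreover $\mathbf U=\prod(\mathbb I+u_s\mathbf E_{i,i+1})$, with factors in the order (2.3). Indeed, a term in entry $(j,i)$ of this product selects factors $(s_j,j),\dots,(s_{i-1},i-1)$. They occur in that order exactly when $r\ge s_j\ge\dots\ge s_{i-1}\ge i$.

Put $\mathbf D=\operatorname{diag}(f_j)$ and $\mathbf W=\mathbf D\mathbf U\mathbf D^{-1}$. Then $\mathbf F=\mathbf W\mathbf D\mathbf L$, and $\lambda^{\mathbf m}\mathbf W\lambda^{-\mathbf m}$ is the ordered product of the jump matrices on the inner circles. In the same way $\mathbf G=\tilde{\mathbf W}\tilde{\mathbf D}\tilde{\mathbf L}$, and $\lambda^{\mathbf m}\tilde{\mathbf W}\lambda^{-\mathbf m}$ is the product of the outer jump matrices.

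By (2.2), the matrices $\lambda^{\mathbf m}\mathbf L^{\pm1}\lambda^{-\mathbf m}$ are polynomial in $\lambda$. Also $\lambda^{\mathbf n}\tilde{\mathbf L}\lambda^{-\mathbf n}$ has an invertible limit $\mathbf T$ at infinity, independent of $f$ and $g$. So (2.1) is equivalent to $\mathbf K\mathbf W\lambda^{-\mathbf m}=\mathcal O(1)$ at $0$ and $\mathbf T\mathbf K\tilde{\mathbf W}\lambda^{-\mathbf n}\to\mathbb I$ at $\infty$. These conditions say exactly that
$$\mathbf Y=\mathbf T\mathbf K\lambda^{-\mathbf m},\qquad\rho<|\lambda|<1/\rho,\tag{2.6}$$
continued across the circles by the jump conditions, solves Problem 2.2. Every solution of Problem 2.2 arises in this way, because its restriction to the annulus continues to a Laurent polynomial.

**Step 2: a finite linear system.** Choose $J=[t_0,t_1)$ containing all $m_i$ and $n_i$. For a row $\mathbf A$ of $r$ Laurent polynomials with exponents in $J$, consider
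$$[(\mathbf A\mathbf F)_i]_t=0\quad(t_0\le t<m_i),\qquad[(\mathbf A\mathbf G)_i]_t=0\quad(n_i\le t<t_1).\tag{2.7}$$
This system is square because $\sum m_i=\sum n_i$. Let $\mathcal D$ be its determinant. Row $i$ of $\mathbf K$ must solve the same system with one equation changed to $[(\mathbf A\mathbf G)_i]_{n_i}=1$. So if $\mathcal D\ne0$, then $\mathbf K$ exists and is unique.

Conversely, suppose $\mathbf K$ exists. By (2.1), $\det\mathbf K$ is a nonzero multiple of $\lambda^{\sum m_i}$. For any solution $\mathbf A$ of (2.7), the row $\mathbf A\mathbf K^{-1}$ is then entire and vanishes at infinity. Hence $\mathbf A=\mathbf 0$ and $\mathcal D\neq0$.

**Step 3: factorization of $\mathcal D$.** Say that a row has *type* $\chi$ if $A_j(\lambda)=\omega^{j\chi}a(\omega^{-j}\lambda)$ for some Laurent polynomial $a$. Every row is uniquely a sum of rows of the $r$ types, with
$$[a_\chi]_t=\frac1r\sum_{j=1}^r\omega^{j(t-\chi)}[A_j]_t.\tag{2.8}$$
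For a row of type $\chi$, summation over $j$ gives
$$(\mathbf A\mathbf F)_i=r\sum_{t\equiv k_i+\chi}[fa]_t\lambda^t,\qquad(\mathbf A\mathbf G)_i=r\sum_{t\equiv l_i+\chi}[ga]_t\lambda^t.\tag{2.9}$$
Thus each equation in (2.7) involves only one $a_\chi$. The equations for $a_\chi$ are $r$ times those of (1.2) for $(\mathcal A_\chi,\mathcal B_\chi)$. The index of this block is
$$\iota_\chi=\sum_i\left(\left\lceil\frac{n_i-l_i-\chi}r\right\rceil-\left\lceil\frac{m_i-k_i-\chi}r\right\rceil\right).$$
We have $\sum_\chi\iota_\chi=0$ and $\iota_\chi-\iota_{\chi-1}=\#\{i:\alpha_i\equiv-\chi\}-\#\{i:\beta_i\equiv-\chi\}$. So all blocks are square exactly when the datum is balanced. Otherwise $\mathcal D=0$.

For each $t$, the substitution (2.8) has determinant of modulus $r^{-r/2}$. In the balanced case we therefore get
$$\mathcal D=C_1\prod_\chi S_\chi,\qquad|C_1|=r^{r|J|/2},\tag{2.10}$$
with $C_1$ independent of $f$ and $g$.

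**Step 4: reduction to moments.** Let $\mathcal D'$ be the determinant of (2.7) with $\mathbf W,\tilde{\mathbf W}$ in place of $\mathbf F,\mathbf G$. We have
$$(\mathbf A\mathbf F)_i=\sum_{s\ge i}(\mathbf A\mathbf W)_sf_sL_{si},$$
and $m_s\ge m_i$ in this sum. The two sets of equations at $0$ are therefore related by a triangular matrix with diagonal entries $L_{ii}$. The same argument applies at infinity, so
$$\mathcal D=\mathcal D'\prod_iL_{ii}^{\,m_i-t_0}\tilde L_{ii}^{\,t_1-n_i}.\tag{2.11}$$

Continue the row $\mathbf y=\mathbf A\lambda^{-\mathbf m}$ from the annulus by the jump conditions of Problem 2.2. The Plemelj formula gives
$$y_1=\varphi_1,\qquad y_i(\lambda)=\varphi_i(\lambda)+\int\frac{y_{i-1}(x)\,\mathrm d\nu_{i-1}(x)}{x-\lambda}\quad(i\ge2).$$
Here $\varphi_i$ is the principal part of $y_i$ at $0$ plus its polynomial part at $\infty$, so its exponents lie in $J-m_i$. The difference $\varphi_i-\lambda^{-m_i}A_i$ depends only on $A_1,\dots,A_{i-1}$. Hence passing from $\mathbf A$ to $(\varphi_i)$ is a change of unknowns with determinant one.

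The equations defining $\mathcal D'$ require $y_i$ to be analytic at $0$ and $\mathcal O(\lambda^{d_i-1})$ at $\infty$. Some of them set single coefficients of the $\varphi_i$ to zero, and leave only the unknowns $[\varphi_i]_p$ with $0\le p<d_i$. The others then become
$$\int x^qy_{j-1}(x)\,\mathrm d\nu_{j-1}(x)=0,\qquad 0\le q<-d_j.$$
Therefore $\mathcal D'=\pm\det\mathbf H$, where
$$H_{(i,p),(j,q)}=\int\frac{x_i^p\,x_{j-1}^q\;\mathrm d\nu_i(x_i)\cdots\mathrm d\nu_{j-1}(x_{j-1})}{(x_i-x_{i+1})\cdots(x_{j-2}-x_{j-1})}.\tag{2.12}$$

**Step 5: the multiple integral.** If $\mathbf d=\mathbf 0$, then $Z=\det\mathbf H=1$. Otherwise choose $s$ with $d_s\ge0>d_{s+1}$. Take $\mathbf x^{(0)}$ and $\mathbf x^{(r)}$ to be empty. The integrand of (2.4) is the product over $i=1,\dots,r$ of
$$\frac{\Delta(\mathbf x^{(i-1)})\Delta(\mathbf x^{(i)})}{\prod_{a,b}\big(x_a^{(i-1)}-x_b^{(i)}\big)}.$$
By the Cauchy–Vandermonde identity, this factor is, up to sign, the determinant of the matrix $\big[1/(x_a^{(i-1)}-x_b^{(i)})\big]$ bordered by the powers $0,\dots,|d_i|-1$ of the larger set of variables.

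Integrate out $\mathbf x^{(1)},\dots,\mathbf x^{(s-1)}$ in turn by Andréief's identity, and then $\mathbf x^{(r-1)},\dots,\mathbf x^{(s+1)}$. Each integration cancels one factorial, replaces the functions in the preceding determinant by their Cauchy transforms, and appends the bordering monomials. A last application to $\mathbf x^{(s)}$ gives the entries (2.12). Thus $Z=\pm\det\mathbf H=\pm\mathcal D'$.

Together with Steps 1 and 2 and (2.11), this proves (a). Since $|\prod_iL_{ii}|=|\prod_i\tilde L_{ii}|=r^{r/2}$, equations (2.10) and (2.11) give (b).

**Step 6: the reduced problem.** Steps 1, 2, 4 and 5 apply with $\mathbf G$ replaced by $\mathbb I$. They give the solvability criterion, and show that $Z^\circ$ is a nonzero constant times the determinant of the new system (2.7).

The equations at infinity now delete the unknowns $[A_j]_t$ with $j>s_t:=\#\{i:n_i>t\}$. Express the equations at $0$ through (2.8) and apply the Cauchy–Binet formula. The result is a sum over sets $\mathcal X$ of pairs $(\chi,t)$ that contain exactly $s_t$ pairs for each $t\in J$.

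By hypothesis $\mathcal B_\chi=(-\infty,b_\chi)$ for some $b_\chi$, and block $\chi$ has $b_\chi-t_0$ equations at $0$. A nonzero term therefore also requires exactly $b_\chi-t_0$ pairs for each $\chi$.

The set $\mathcal X_0=\{(\chi,t):t_0\le t<b_\chi\}$ meets both requirements, because $s_t=\#\{\chi:t\in\mathcal B_\chi\}$. The first requirement fixes $\sum_{(\chi,t)\in\mathcal X}t$, and $\mathcal X_0$ is the unique minimizer of this sum under the second. So only $\mathcal X_0$ contributes; this is the extremal case of the Gale–Ryser theorem.

Its term is $\pm\prod_\chi s_{\kappa_\chi}$ times a product of minors of (2.8) on the consecutive indices $j=1,\dots,s_t$. These are nonzero multiples of Vandermonde determinants in distinct roots of unity. This proves (c). ∎

We next pass from the product in (2.5) to a power of one factor. Given a balanced datum, put
$$\mathbf m'=\mathbf m+\boldsymbol\alpha,\qquad\mathbf n'=\mathbf n+\boldsymbol\beta,$$
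and keep $\mathbf k,\mathbf l$. The primed datum is pure and has the same sets $\mathcal A_0,\mathcal B_0$. Its partition function is therefore
$$Z'=C'S_0^{\,r}.\tag{2.13}$$
Any other factor $S_\chi$ can be selected by first adding $\chi$ to all $k_i$ and $l_i$ modulo $r$.

**Theorem 2.4.** *Let $\mathbf M,\mathbf K$ refer to a balanced datum, and $\mathbf M',\mathbf K'$ to the primed datum.*

*(a) If $\mathbf K$ exists, then $\mathbf B:=\lim_{\lambda\to\infty}\lambda^{\boldsymbol\beta}\mathbf M\lambda^{-\boldsymbol\beta}$ exists and is unipotent, and*
$$\mathbf K'=\mathbf B^{-1}\lambda^{\boldsymbol\beta}\mathbf K.\tag{2.14}$$

*(b) Suppose $\mathbf K'$ exists and put $\mathbf R=\mathbf M'(0)$. Then $\mathbf K$ exists if and only if the submatrices $[R_{ij}]_{\beta_i<s,\ \alpha_j<s}$ are invertible for $1\le s<r$. In that case $\mathbf K=\lambda^{-\boldsymbol\beta}\mathbf B\mathbf K'$, where $\mathbf B$ is determined by*
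$$B_{ij}=\delta_{ij}\quad(\beta_j\ge\beta_i),\qquad(\mathbf B\mathbf R)_{ij}=0\quad(\alpha_j<\beta_i).\tag{2.15}$$

*(c) Suppose $g=1$, $\tilde\kappa_0=\emptyset$ and $\mathbf K'$ exists, and order the primed datum as in (2.2). Then the reduced problem for this datum has the solution $\mathbf Y^\circ=\mathbf P\mathbf K'\lambda^{-\mathbf m'}$ for $|\lambda|>\rho$. The triangular polynomial matrix $\mathbf P$ and the inverse transformation are given explicitly in the proof.*

*Proof.* (a) By uniqueness and (2.9), row $i$ of $\mathbf K$ has type $n_i-l_i\equiv-\beta_i$. Multiplication by $\lambda$ raises the type by one, so all rows of $\lambda^{\boldsymbol\beta}\mathbf K$ have type $0$. By (2.9), the matrices
$$\lambda^{\boldsymbol\beta}\mathbf K\mathbf F\lambda^{-\mathbf m'}=\lambda^{\boldsymbol\beta}\mathbf M\lambda^{-\boldsymbol\alpha}\ \text{ near }0,\qquad\lambda^{\boldsymbol\beta}\mathbf K\mathbf G\lambda^{-\mathbf n'}=\lambda^{\boldsymbol\beta}\mathbf M\lambda^{-\boldsymbol\beta}\ \text{ near }\infty$$
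are Laurent series in $\lambda^r$. Their poles have order less than $r$, so they have none. Since $\mathbf M\to\mathbb I$, we have $B_{ij}=\delta_{ij}$ whenever $\beta_j\ge\beta_i$. Thus $\mathbf B$ is unipotent and (2.14) satisfies (2.1) for the primed datum.

(b) The rows of $\mathbf K'$ have type $0$, so $\mathbf M'$ is a function of $\lambda^r$ near $0$ and near $\infty$. For a constant row $\mathbf c$ and $0\le s<r$, put $\mathbf A=\lambda^{-s}\mathbf c\mathbf K'$. Then
$$(\mathbf A\mathbf F\lambda^{-\mathbf m})_j=\lambda^{\alpha_j-s}\big((\mathbf c\mathbf R)_j+\mathcal O(\lambda^r)\big),\qquad(\mathbf A\mathbf G\lambda^{-\mathbf n})_j=\lambda^{\beta_j-s}\big(c_j+\mathcal O(\lambda^{-r})\big).$$
If the submatrices are invertible, (2.15) has a unique solution. Taking $s=\beta_i$ and $\mathbf c$ equal to row $i$ of $\mathbf B$ then gives row $i$ of $\mathbf K$. If a submatrix is singular, a left null vector extended by zeros gives a nonzero solution of (2.7), so $\mathbf K$ does not exist.

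(c) Here $\mathcal B_0$ is a half-line, so $n'_i-n'_j=j-i$. The matrix $\mathbf G$ is constant, with $(\mathbf G^{-1})_{ij}=v_i^j/r$. Since $\mathbf M'=\mathbb I+\mathcal O(\lambda^{-r})$ at infinity,
$$\hat{\mathbf K}:=\lambda^{-\mathbf n'}\mathbf K'=\mathbf G^{-1}+\mathcal O(\lambda^{-1}).$$
Take $P_{ij}=\sum_{q=0}^{j-i}P^{(q)}_{ij}\lambda^{j-i-q}$. Then
$$(\mathbf P\mathbf K'\lambda^{-\mathbf n'})_{ic}=\lambda^{c-i}\sum_{j,q}P_{ij}^{(q)}\lambda^{-q}\hat K_{jc}.$$
These entries tend to $\delta_{ic}$ exactly when the coefficient of $\lambda^{-q}$ in the sum equals $\delta_{ic}$ for all $q\ge0$ and $c\ge i+q$.

For fixed $i$ and $q$, this is a linear system for the $P_{ij}^{(q)}$ with $j\ge i+q$. Its right-hand side involves only smaller values of $q$. Its matrix is a trailing principal submatrix of $\mathbf G^{-1}$, which is invertible by Vandermonde's formula. This determines $\mathbf P$ recursively.

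Taking determinants shows that the constant $\det\mathbf P$ is nonzero. Multiplication by $\mathbf P$ preserves the condition at $0$, so $\mathbf Y^\circ$ solves the reduced problem. For the inverse, note that $\deg\mathbf P<r$. The type-$0$ parts of the rows of $\mathbf Y^\circ\lambda^{\mathbf m'}$ therefore form $\mathbf P(0)\mathbf K'$, and the normalization in (2.1) fixes the constant factor $\mathbf P(0)$. ∎

We remark that the maps $\mathbf K\mapsto\mathbf K'\mapsto\mathbf Y^\circ$ are polynomial in the Laurent coefficients of $\mathbf M$, so they never degenerate. For $r=2$ and $\mathbf n=\mathbf 0$, formula (2.14) is a version of the known shearing between the Flaschka–Newell and Harnad–Tracy–Widom Lax pairs [13].

Logarithmic derivatives can be read off without differentiating the solution. In the setting of (c), suppose $n_r'=0$ and $\partial_xf=\lambda f$. The entry $a=\lambda^{m'_r}Y^\circ_{rr}=1+\mathcal O(\lambda^{-1})$ satisfies $[fa]_t=0$ for $t\notin\mathcal A_0$. Cramer's rule and $\partial_xh_t=h_{t-1}$ then give
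$$\partial_x\log s_{\kappa_0}=-\lim_{\lambda\to\infty}\lambda\big(\lambda^{m_r'}Y^\circ_{rr}-1\big).\tag{2.16}$$

## 3 Application to the rational Painlevé functions

### 3.1 Painlevé-II and its hierarchy

Let $\theta$ be an odd polynomial, $m\ge1$ and $\epsilon=(-1)^m$. Put $\xi=c/\lambda$ with $c=-\mathrm i\,12^{-1/3}$, and $w=\mathrm e^{2\mathrm i\theta}$.

The Flaschka–Newell problem [22, Problem 2.1] has a solution $\mathbf M^m$ equal to $\mathbf V\lambda^{-m\sigma_3}$ outside the unit circle. Here $\mathbf V$ is a polynomial matrix in $\xi$, characterized by
$$\mathbf V|_{\xi=0}=\mathbb I,\qquad\mathbf V=\mathcal O(\xi^m),\qquad V_{j1}+\epsilon wV_{j2}=\mathcal O(\xi^{-m})\quad(\xi\to\infty).\tag{3.1}$$
The solution of the Bertola–Bothner problem [22, Problem 2.4] equals a polynomial matrix $\mathbf X(\xi)$ inside the unit circle, characterized by
$$\mathbf X\mathbf N\xi^{-m\sigma_3}\to\mathbb I\quad(\xi\to\infty),\qquad\mathbf N:=\begin{bmatrix}1&-w/(2\pi\mathrm i\xi)\\0&1\end{bmatrix}.$$
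We take $f=\mathrm e^{\mathrm i\theta}$. Painlevé-II is the case $\theta=2\lambda^3+y\lambda$. There $s_{\delta_a}$ is a nonzero constant times the Yablonskii–Vorob'ev polynomial $Q_a\big((2/3)^{1/3}y\big)$.

**Corollary 3.1.** *The matrix $\mathbf V$ exists if and only if $s_{\delta_{m-1}}s_{\delta_m}\ne0$, and $\mathbf X$ exists if and only if $s_{\delta_{m-1}}\ne0$. If $\mathbf V$ exists, then*
$$\mathbf X=\mathbf C^{-1}\boldsymbol\Lambda,\qquad\boldsymbol\Lambda:=\begin{bmatrix}0&1\\ \xi&\xi\end{bmatrix}\mathbf V\begin{bmatrix}0&-\epsilon/(2\pi\mathrm i\xi)\\1&0\end{bmatrix},\qquad\mathbf C:=\lim_{\xi\to\infty}\boldsymbol\Lambda\mathbf N\xi^{-m\sigma_3},$$
*and $\det\mathbf C=-\epsilon/(2\pi\mathrm i)$. If $\mathbf X$ exists, then $\mathbf V$ exists if and only if $X_{11}(0)\neq0$, and in that case*
$$V_{22}=\frac{X_{11}}{X_{11}(0)},\qquad V_{21}=-\frac{2\pi\mathrm i\epsilon\,\xi X_{12}}{X_{11}(0)},\qquad\mathbf V(-\xi)=\sigma_1\mathbf V(\xi)\sigma_1.\tag{3.2}$$

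*Proof.* Take $r=2$, $g=1$, $\mathbf n=\mathbf 0$, $\mathbf l=(0,1)$, $\mathbf m=(m,-m)$ and $\mathbf k\equiv(m,m+1)$. Then (3.1) is (2.1) for $\mathbf V=\mathbf G\mathbf K$, and $\kappa_0=\delta_{m-1}$, $\kappa_1=\delta_m$.

After ordering, the primed datum has $\mathbf m'=(1-m,m)$ and $\mathbf n'=(1,0)$. Its $Z^\circ$ is a nonzero constant times the $m\times m$ Hankel determinant of $w\,\mathrm d\xi/(2\pi\mathrm i\xi)$, which decides whether $\mathbf X$ exists [12]. Theorem 2.3 now gives both solvability statements.

The matrix $\boldsymbol\Lambda$ is polynomial because $V_{21}(0)=0$. The sum of the rows of $\mathbf V$ has type $0$, and $\min\mathcal A_0=1-m$. Hence $V_{12}+V_{22}=\mathcal O(\xi^{m-1})$. With (3.1), this shows that $\mathbf C$ exists and that $C_{12}=0$. Since $\det\mathbf V=1$, we have $\det\mathbf C=\det\boldsymbol\Lambda=-\epsilon/(2\pi\mathrm i)$. Thus $\mathbf X=\mathbf C^{-1}\boldsymbol\Lambda$ and $X_{11}(0)=1/C_{11}\ne0$.

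Conversely, if $X_{11}(0)\ne0$, the second row defined by (3.2) satisfies (3.1). So does the first row, because $w(-\xi)=1/w(\xi)$. ∎

For Painlevé-II, consecutive polynomials $Q_a$ have no common roots (see [22, Section 1.1.3]). The Bertola–Bothner problem therefore fails exactly at the poles of residue $-1$. In particular it never fails at a regular point, a possibility raised after the proof of [22, Theorem 2.5].

### 3.2 Painlevé-III and Painlevé-V

**Corollary 3.2.** *For arbitrary $f,g$ and integers $a,b\ge0$, put*
$$c_t:=\left[\frac{f(\lambda)}{f(-\lambda)}\right]_t+(-1)^{a+b}\left[\frac{g(\lambda)}{g(-\lambda)}\right]_t .$$
*Then, with a sign depending only on $a$ and $b$,*
$$\det\big[c_{2a-i-j}\big]_{i,j=0}^{a+b}=\pm\,2^{a+b+1}\,S_{\delta_a,\delta_b}^2.\tag{3.3}$$

*Proof.* Use the pure datum with $r=2$, $\mathbf m=(0,2a+1)$ and $\mathbf n=(a+b+1,a-b)$. Its cores are $\delta_a$ and $\delta_b$, and $N_1=a+b+1$. Since $u_2=-1$ and $v_2=(-1)^{a+b}$, the moments are $\int\lambda^j\,\mathrm d\nu_1=(-1)^{j+1}c_{2a-j}$. In (2.5) we have $|C|=2^{a+b+1}$, and $C$ is real because $\omega=-1$. ∎

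For $b=0$, formula (3.3) is a variant of the staircase identity of [1], which already applies to Painlevé-III. The general case gives the two-index family of Painlevé-V. For (1.3), the numbers $c_{2a-j}$ are the moments of the semiclassical weight
$$\lambda^{-2a-1}\left(\frac{1+\lambda}{1-\lambda}\right)^{\sigma}\exp\left(\frac{2x\lambda}{\lambda^2-1}\right)$$
on one circle inside and one circle outside $|\lambda|=1$, with a constant factor on each circle. Every generalized Umemura polynomial therefore vanishes exactly where a $2\times2$ Fokas–Its–Kitaev problem for this weight is unsolvable.

### 3.3 Painlevé-IV

Each $3$-core is the partition of a set $\bigcup_i(m_i+3\mathbb Z_{\ge0})$, where $m_1<m_2<m_3$ are pairwise incongruent modulo $3$ and have sum $3$. Let $\omega=\mathrm e^{2\pi\mathrm i/3}$ and
$$\psi(\lambda):=\exp\big((\omega-1)x\lambda+(\omega^2-1)\lambda^2\big).$$

**Corollary 3.3.** *For such a core $\kappa$, the generalized Okamoto polynomial $s_\kappa(x)$ satisfies*
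$$s_\kappa(x)^3=C_\kappa\int\frac{\Delta(\boldsymbol\xi)^2\Delta(\boldsymbol\eta)^2}{\prod_{a,b}(\xi_a-\eta_b)}\prod_{a=1}^{2-m_1}\frac{\psi(\omega\xi_a)\,\mathrm d\xi_a}{\xi_a^{m_2-m_1}}\prod_{b=1}^{m_3}\frac{\psi(\eta_b)\,\mathrm d\eta_b}{\eta_b^{m_3-m_2}},$$
*with $C_\kappa\ne0$ independent of $x$. Each $\eta_b$ runs over $|\eta|=1$, and each $\xi_a$ over the cycle $\{|\xi|=2\}+\omega^{m_3-m_2}\{|\xi|=\tfrac12\}$. All circles are counterclockwise.*

*Proof.* Apply Theorem 2.3(c) to the pure datum with this $\mathbf m$ and $\mathbf n=(2,1,0)$. Then $N_1=2-m_1$, $N_2=m_3$ and $u_2/u_3=\omega^{m_3-m_2}$. Also $f_1/f_2=\psi(\omega\lambda)$ and $f_2/f_3=\psi(\lambda)$. Since $\psi$ is entire, only the order of the three radii matters. ∎

For example, $\mathbf m=(-1,1,3)$ gives $\kappa=(1)$ and $s_\kappa=x$. With $z=(\omega-1)x$, evaluating (2.12) by residues on the inner circles gives
$$\mathbf H=\begin{bmatrix}\tfrac13(\omega^2-1)z^3&-z^2&\omega z\\ \omega z^2&(\omega-\omega^2)z&-\omega^2\\-\omega^2z&1&0\end{bmatrix},\qquad\det\mathbf H=-3x^3 .$$

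Subtracting any permutation of $(0,1,2)$ from $\mathbf m$ and taking $\mathbf n=\mathbf 0$ gives a $3\times3$ isomonodromy problem of Flaschka–Newell type. Theorem 2.4 connects it explicitly to this two-matrix model. The Okamoto solutions of Painlevé-IV are a linear function of $x$ plus a difference of logarithmic derivatives of the $s_\kappa$ [9, 23], so (2.16) recovers them.

Finally, we note that for $r\ge3$ the representation uses Cauchy biorthogonality. We do not know whether the generalized Okamoto polynomials also have a representation by scalar orthogonal polynomials with an elementary weight. We have not carried out a steepest descent analysis of the new problems.
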